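\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathbb{G}_{n,d}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\epsilon}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{A Sharp Threshold for the Graph Reconstruction Problem\\ on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the smallest card size at which the \emph{graph reconstruction problem} can be solved on random regular graphs. Specifically, for every fixed $d\ge 3$, the least $k$ for which a random $d$-regular graph on $n$ vertices is determined by the multiset of its $k$-vertex induced subgraphs is, with high probability,
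\[
(1+o(1))\,\frac{(\ln n)^2}{4\,\ln(d-1)\,\ln\ln n}.
\]
Slightly below this size, the graph has the same multiset as $n^{(d/2-1-o(1))n}$ pairwise non-isomorphic graphs.

The best upper bound we can extract from earlier work is $O(\sqrt{n\log n})$. Our proof uses the ``flock of black swans'' that Barak, Chou, Lei, Schramm and Sheng introduced for graph matching.
\end{abstract}

\section{Introduction}

The \emph{graph reconstruction problem} asks when a graph is determined by its pieces. A \emph{$k$-card} of an $n$-vertex graph $G$ is an unlabeled induced subgraph on $k$ vertices, and the \emph{$k$-deck} is the multiset of all $\binom nk$ of them. We say that $G$ is \emph{determined} by its $k$-deck if every $n$-vertex graph with the same $k$-deck is isomorphic to $G$. The conjecture of Kelly and Ulam \cite{Kel57,Ula60} concerns $k=n-1$, and Kelly also raised the question of how much smaller the cards can be.

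In the worst case they cannot be much smaller. For every $q<1$, N\'ydl \cite{Nyd92} found arbitrarily large non-isomorphic graphs with the same $\lfloor qn\rfloor$-deck. Typical graphs behave better. For $\mathbb G(n,1/2)$, cards of size $(\frac12+o(1))n$ suffice \cite{Mul76,SW19}, and Farhadian \cite{Far18} lowered this to $3\log_2 n$.

\subsection{The random regular model}

Let $\Reg$ be the uniform distribution on $d$-regular graphs with vertex set $[n]$, where $d$ is fixed and $dn$ is even. Regular graphs are a standard difficult case for small cards. They are trivially determined by their $(n-1)$-decks, but already $k=n-2$ is the subject of a question of Mohar, answered for $d=3$ by Kostochka, Nahvi, West and Zirlin \cite{KNWZ21}. For $d=2$, Spinoza and West \cite{SW19} found the least card size for every graph. It is at least half the length of the longest cycle, rounded down.

For $\Reg$ with $d\ge3$, as far as we know, even the order of magnitude was open. Farhadian's argument finds a small subgraph that occurs once and names every other vertex by its neighbors in that subgraph. When degrees are bounded, almost no vertex has such a neighbor. An upper bound does follow from work on \emph{shotgun assembly}. Improving on Bollob\'as \cite{Bol82a}, Mossel and Sun \cite{MS15} showed that $G\sim\Reg$ is determined by its rooted balls of radius $\frac12\log_{d-1}(n\ln n)+O(1)$, and that this radius is optimal. In a regular graph, a ball can be recognized from the degrees inside it. So cards of size $O(\sqrt{n\log n})$ suffice.

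\begin{figure}[h]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Paper} & \textbf{Graph} & \textbf{Card size}\\ \hline
Kostochka et al.\ \cite{KNWZ21} & any cubic graph & $n-2$ suffices\\ \hline
Consequence of Bollob\'as \cite{Bol82a} & $\Reg$ & $n^{1/2+o(1)}$ suffices\\ \hline
Consequence of Mossel \& Sun \cite{MS15} & $\Reg$ & $O(\sqrt{n\log n})$ suffices\\ \hline
\textbf{This paper} & $\Reg$ & threshold at $(1+o(1))\kappa$, see \eqref{eq:kappa}\\ \hline
\end{tabular}
\caption{Reconstruction of $d$-regular graphs from their decks, for fixed $d\ge3$.}
\end{figure}

\subsection{Our results}

We locate the threshold, including its leading constant. Put
\begin{equation}\label{eq:kappa}
\kappa=\frac{(\ln n)^2}{4\,\ln(d-1)\,\ln\ln n}.
\end{equation}

\begin{theorem}[Reconstruction]\label{thm:upper}
Fix $d\ge3$ and $\eps>0$. If $(1+\eps)\kappa\le k\le n$, then with high probability $G\sim\Reg$ is determined by its $k$-deck.
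\end{theorem}

The competing graph here is arbitrary and may depend on $G$. Below the threshold, reconstruction fails by a wide margin.

\begin{theorem}[Ambiguity]\label{thm:lower}
Fix $d\ge3$ and $0<\eps<1$. If $k\le(1-\eps)\kappa$, then with high probability $G\sim\Reg$ has the same $k$-deck as at least an $\exp(-n^{1-\eps/2})$ fraction of all $d$-regular graphs on $[n]$. These lie in $n^{(d/2-1-o(1))n}$ isomorphism classes.
\end{theorem}

By Fact~\ref{fact:kelly} below, $\kappa$ is also the threshold for identifying $G$ from subgraph counts, or from homomorphism counts, of graphs with at most $k$ vertices.

\subsection{Approach and techniques}

This subsection is informal, and the proofs do not depend on it. Write $b=d-1$ and $\ell=\log_b n$.

We first explain why cards of logarithmic size fail. In a regular graph, adding a leaf to a subgraph changes its count in a predictable way. All the information is therefore in the counts of \emph{cores}, the connected graphs of minimum degree at least two. A core with $m$ edges and $m-t$ vertices has about $b^mn^{-t}$ expected copies. We call $t$ its \emph{excess}. For the core to appear, each unit of excess must be paid for with $\ell$ edges. Thus cards of size $O(\log n)$ see only cores of bounded excess, and there are only polylogarithmically many of those.

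\subsubsection{Black swans in a regular graph}

To match two correlated Erd\H os--R\'enyi graphs, Barak, Chou, Lei, Schramm and Sheng \cite{BCLSS19} use a ``flock of black swans''. This is a family of test graphs, each unlikely to appear, but so numerous that many of them do. A test graph that appears will usually appear once, and then it identifies its vertices. In their sparse regime the test graphs are subdivisions of cubic expanders. We take from them both the idea and this type of graph.

A subdivision of a cubic graph with $3t$ edges has excess $t$. It is at the edge of appearing when its paths have length about $\ell/3$. There are about $t^t$ choices for the cubic graph and about $\ell^{3t}$ for the path lengths. For $t=(\log n)^{1-o(1)}$ this gives $(\log n)^{(4+o(1))t}$ graphs. That number reaches $n$ at $t=\ln n/(4\ln\ln n)$, where the graphs have about $\kappa$ vertices. Below this point there are too few counts to describe $G$. Above it there are enough swans to mark a large set of vertices.

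\paragraph{Properties of the test graphs.} We need four properties, made precise in Theorem~\ref{thm:flock}.
\begin{description}
\item[Rarity.] Each test graph has $n^{-\eps+o(1)}$ expected copies.
\item[Largeness.] There are at least $n^{1+3\eps-o(1)}$ test graphs.
\item[A fixed root.] Each test graph has a vertex fixed by all its automorphisms.
\item[Light overlaps.] Pairs of intersecting copies contribute little to the second moment.
\end{description}
In \cite{BCLSS19} the paths take one of two consecutive lengths. Here the lengths must vary widely, because they supply three of the four factors of $\log n$.

\subsubsection{Assembling the flock}

Knowing that two swans occur does not tell us how they are placed relative to each other. Counting their unions would tell us, but it would double the card size and lose the constant.

Instead we give every vertex a distinct numerical \emph{label}, computed from rooted counts of subgraphs with only $O(\log n)$ vertices. The deck does not list the labels, since it reveals only sums over all vertices. However, weighting such a sum by a swan that occurs once leaves a single term. In this way we read the label of the swan's root and the labels of its neighbors, at an extra cost of $O(\log n)$ vertices. A boosting argument then reaches all vertices at a total extra cost of $O(\log n\log\log n)$.

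\subsection{Related work}

Unique subgraphs have been used to reconstruct dense random graphs by M\"uller \cite{Mul76}, Bollob\'as \cite{Bol90} and Farhadian \cite{Far18}. For small cards in the worst case see \cite{SW19,GJST}. Shotgun assembly was introduced by Mossel and Ross \cite{MR19}; see \cite{Che26} for recent progress. Later algorithms for matching replace the flock of \cite{BCLSS19} by trees \cite{MWXY23,NSX26}. Lemma~\ref{lem:reduce} shows why trees add nothing in our setting.

We also borrow several tools. Our labels encode the distance sequences of Bollob\'as \cite{Bol82a}. Our ``patterns'' are rooted quantum graphs in the sense of \cite{Lov12}. The second boosting rule is the zero forcing rule of \cite{AIM08}, and we analyze it by unique-neighbor expansion, as is done for expander codes \cite{SS96}.

\subsection{Organization}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, assuming a family of test graphs. Section~\ref{sec:test} constructs that family.

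\paragraph{Notation.} We keep $b=d-1$ and $\ell=\log_b n$, so that $\kappa=\ell\ln n/(4\ln\ln n)$. Implied constants may depend on $d$ and $\eps$, and $n$ is always large. A graph $F$ has $v(F)$ vertices, $e(F)$ edges and excess $\ex(F)=e(F)-v(F)$. Subgraphs need not be induced. An \emph{embedding} is an injective homomorphism, $\emb(F,G)$ counts embeddings, and a \emph{copy} is the image of an embedding. We write $\aut(F)=\emb(F,F)$, $\ff ds=d(d-1)\cdots(d-s+1)$, and $\delta_x$ for the indicator function of a vertex $x$. The number of $d$-regular graphs on $[n]$ is $L=n^{dn/2}e^{O(n)}$ \cite{Bol80}. We abbreviate ``with probability $1-o(1)$'' to whp.

\section{Small cards do not determine the graph}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower} by counting decks. We use the following standard consequence of Kelly's counting lemma and M\"obius inversion.

\begin{fact}[{\cite{Kel57}, \cite[Chapter 5]{Lov12}}]\label{fact:kelly}
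For two $n$-vertex graphs and $k\le n$, the following are equivalent: they have the same $k$-deck; every graph with at most $k$ vertices has equally many embeddings into both; every such graph has equally many homomorphisms into both.
\end{fact}

\subsection{Cores of a random regular graph}

We compute in the \emph{pairing model} \cite{Bol80}. Each vertex of $[n]$ has $d$ half-edges, and the $dn$ half-edges are matched uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and conditioned on this it has law $\Reg$. So an event that holds whp in the pairing model holds whp in $\Reg$.

A \emph{placement} of a graph $F$ maps $V(F)$ injectively into $[n]$ and, for each vertex $u$, assigns distinct half-edges at the image of $u$ to the edges at $u$. It specifies $e(F)$ pairs of half-edges, and it is \emph{present} if they all belong to the matching. For a simple pairing, present placements correspond bijectively to embeddings.

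Any $s\le n^{1/3}$ given disjoint pairs occur with probability $(1+o(1))(dn)^{-s}$. Hence, uniformly over $F$ with $O(\log^2n)$ vertices, the expected number of present placements is $(1+o(1))\mu(F)$, where
\begin{equation}\label{eq:mu}
\mu(F)=n^{v(F)}(dn)^{-e(F)}\prod_{u\in V(F)}\ff d{\deg u}.
\end{equation}
If $F$ has no isolated vertices, this can be rewritten as
\begin{equation}\label{eq:mu2}
\mu(F)=b^{e(F)}\Big(\frac b{dn}\Big)^{\ex(F)}\prod_{u\in V(F)}\frac{\ff d{\deg u}}{d\,b^{\deg u-1}}.
\end{equation}
Each factor in the last product is at most $1$. It equals $1$ if $\deg u\le2$, and it is at least $1/2$ if $\deg u=3$.

\begin{lemma}\label{lem:cores}
There is an absolute constant $C$ with the following property. Let $1\le t\le M/3$ be integers with $M=O(\log^2n)$, and put $T(t,M)=(Ct)^{t+1}(M/t)^{3t}$.
\begin{enumerate}
\item Up to isomorphism, at most $T(t,M)$ cores have excess at most $t$ and at most $M$ edges.
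\item The probability that $G\sim\Reg$ has a connected subgraph with at most $M-t$ vertices and excess at least $t$ is $O(T(t,M)\,b^Mn^{-t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cores of excess $0$ are cycles, and there are at most $M$ of them. In any other core, suppress the vertices of degree two. This leaves a connected multigraph of minimum degree at least three, so it has at most $2t$ vertices and at most $3t$ edges. It is described by an unlabeled spanning tree, with $e^{O(t)}$ choices, and a multiset of at most $t+1$ further edges, with at most $\binom{4t^2+t+1}{t+1}\le(4et)^{t+1}$ choices. The lengths of the suppressed paths can be chosen in at most $\sum_{i\le3t}\binom Mi\le(M/t)^{3t}$ ways. This proves the first part.

For the second part, keep a spanning tree of the subgraph and $t+1$ more edges, and then delete leaves repeatedly. What remains is a core $F$ of excess exactly $t$ with at most $M$ edges. By \eqref{eq:mu2}, $\mu(F)\le b^Mn^{-t}$. Now sum over $F$.
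\end{proof}

\begin{lemma}\label{lem:reduce}
The $k$-deck of a $d$-regular $n$-vertex graph $G$ is determined by $n$, $d$, and the numbers $\emb(F,G)$ for cores $F$ with at most $k$ vertices.
\end{lemma}

\begin{proof}
We show by induction on $v(F)\le k$ that $\emb(F,G)$ is determined for every $F$. A single vertex has $n$ embeddings. If $F$ is the disjoint union of nonempty graphs $F_1$ and $F_2$, then $\emb(F_1,G)\emb(F_2,G)$ equals $\emb(F,G)$ plus embedding counts of graphs with fewer vertices. If $F$ has a leaf $u$ with neighbor $w$, then classifying the neighbors of the image of $w$ gives
\[
(d-\deg_{F-u}w)\,\emb(F-u,G)=\emb(F,G)+\sum_z\emb(F-u+wz,G),
\]
where $z$ runs over the vertices of $F-u$ other than $w$ and its neighbors. In all remaining cases $F$ is a core. Fact~\ref{fact:kelly} finishes the proof.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
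By Fact~\ref{fact:kelly} we may take $k=\lfloor(1-\eps)\kappa\rfloor$. Put $t=\lceil k/\ell\rceil+2$ and $M=k+t$. Then $t=(1-\eps+o(1))\ln n/(4\ln\ln n)$ and $M/t=O(\log n)$, so
\[
T(t,M)\le(O(\log n))^{4t+1}=n^{1-\eps+o(1)},\qquad b^Mn^{-t}\le b^tn^{-2}=n^{-2+o(1)}.
\]
Call a $d$-regular graph \emph{thin} if all its connected subgraphs with at most $k$ vertices have excess less than $t$. By Lemma~\ref{lem:cores}, $G\sim\Reg$ is thin whp.

By Lemmas~\ref{lem:cores} and~\ref{lem:reduce}, the deck of a thin graph is determined by at most $T(t,M)$ integers in $[0,n^k]$. Thin graphs therefore have at most $\exp(n^{1-\eps+o(1)})$ different decks. Among these decks, the ones of probability less than $\exp(-n^{1-\eps/2})$ have total probability $o(1)$. This proves the first assertion. The second follows because an isomorphism class contains at most $n!$ graphs and $L/n!=n^{(d/2-1-o(1))n}$.
\end{proof}

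\section{Reconstructing the graph}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. It is enough to fix $0<\eps<1/10$ and treat $k\ge(1+4\eps)\kappa$. Sections~\ref{sec:flock} and~\ref{sec:marked} mark many vertices with test graphs. Section~\ref{sec:labels} constructs the labels, and Section~\ref{sec:boost} extends the marks to an isomorphism.

\subsection{Test subgraphs for reconstruction}\label{sec:flock}

\begin{definition}
An \emph{overlap} of an ordered pair of graphs $(H,H')$ is a subgraph $J\subseteq H$, possibly empty, together with an embedding of $J$ into $H'$. Its \emph{weight} is $1/\mu(J)$, where the empty graph has $\mu=1$. We write $w(H,H')$ for the total weight of the nonempty overlaps.
\end{definition}

\begin{theorem}[Test graphs; proved in Section~\ref{sec:test}]\label{thm:flock}
There is a family $\cH$ of pairwise non-isomorphic connected graphs, each with maximum degree $3$, at most $(1+3\eps)\kappa+\ell$ vertices, and a distinguished root, such that the following hold uniformly over $H\in\cH$.
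\begin{enumerate}
\item $\mu(H)=\mu_0$, where $\mu_0=n^{-\eps+o(1)}$ does not depend on $H$.
\item $|\cH|\ge n^{1+3\eps-o(1)}$.
\item Every automorphism of $H$ fixes the root.
\item $\sum_{H'\in\cH}w(H,H')\le3|\cH|(\ln n)^7/n$.
\item The overlaps of $(H,H)$ with $J\ne H$ have total weight $o(1/\mu_0)$.
\end{enumerate}
\end{theorem}

\subsection{Many vertices are marked by test subgraphs}\label{sec:marked}

Call a vertex $x$ of $G$ \emph{marked} if some $H\in\cH$ has exactly one copy in $G$ and the root of that copy is $x$. By property 3, the root of a copy is well defined.

\begin{lemma}\label{lem:marked}
Whp, $G\sim\Reg$ has at least $n/(\ln n)^8$ marked vertices.
\end{lemma}

\begin{proof}
We work in the pairing model. Let $P$ and $P'$ be present placements of $H$ and $H'$. They define an overlap: $J$ consists of the vertices of $H$ whose images are used by $P'$, and the edges of $H$ whose pairs of half-edges are used by $P'$.

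We claim that the expected number of pairs $(P,P')$ with a given overlap is at most
\begin{equation}\label{eq:pair}
(1+o(1))\,\mu_0^2/\mu(J).
\end{equation}
Indeed, given $P$, there are at most $n^{v(H')-v(J)}$ choices for the vertices of $P'$. At a shared vertex of degree $s$ in $J$ and degree $s'$ in $H'$, there are at most $\ff{(d-s)}{s'-s}=\ff d{s'}/\ff ds$ choices of half-edges for $P'$. The two placements together specify $e(H)+e(H')-e(J)$ distinct pairs. Comparing with \eqref{eq:mu} gives \eqref{eq:pair}.

Let $N$ be the number of present placements of members of $\cH$, and let $N_x$ count those with root at $x$. Let $B$ count the present placements for which some present placement of the same $H$ gives an overlap with $J\neq H$. Put $\Lambda=|\cH|\mu_0$, so that $\E N=(1+o(1))\Lambda$. Two placements with the same root have a nonempty overlap. So \eqref{eq:pair} and properties 4 and 5 give
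\begin{align*}
\E N^2&\le(1+o(1))\,\mu_0^2\sum_{H,H'}\big(1+w(H,H')\big)=(1+o(1))\Lambda^2,\\
\E\sum_xN_x^2&\le(1+o(1))\,\mu_0^2\sum_{H,H'}w(H,H')\le4\Lambda^2(\ln n)^7/n,\\
\E B&\le(1+o(1))\,|\cH|\,\mu_0^2\cdot o(1/\mu_0)=o(\Lambda).
\end{align*}
By the inequalities of Chebyshev and Markov, whp
\[
N-B\ge\Lambda/2\qquad\text{and}\qquad\sum_xN_x^2\le\Lambda^2(\ln n)^8/(4n).
\]
If the pairing is simple, every placement not counted by $B$ has a marked root. Writing $S$ for the set of marked vertices, Cauchy--Schwarz gives
\[
\Lambda^2/4\le\Big(\sum_{x\in S}N_x\Big)^2\le|S|\sum_xN_x^2.\qedhere
\]
\end{proof}

\subsection{Labels from short paths}\label{sec:labels}

\begin{definition}
A rooted graph $F$ defines a function $F^G$ on the vertices of any graph $G$: the value $F^G(x)$ is the number of homomorphisms $F\to G$ that send the root to $x$. A \emph{pattern of order $s$} is a real linear combination $Q$ of rooted graphs with at most $s$ vertices. We define $Q^G$ by linearity.
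\end{definition}

We use four standard properties of patterns.
\begin{itemize}
\item[(P1)] The pointwise product of patterns of orders $s$ and $s'$ is a pattern of order $s+s'$. (Identify the roots.)
\item[(P2)] If $Q$ has order $s$, then $(\mathsf AQ)^G(x)=\sum_{y\sim x}Q^G(y)$ defines a pattern of order $s+1$. (Attach a new root to the old one.)
\item[(P3)] The number of embeddings of $F$ that send the root to $x$ is a pattern of order $v(F)$. (Use M\"obius inversion over partitions of $V(F)$.)
\item[(P4)] If $G$ and $G'$ have the same $k$-deck and $Q$ has order at most $k$, then $\sum_xQ^G(x)=\sum_xQ^{G'}(x)$. (This is Fact~\ref{fact:kelly}.)
\end{itemize}

Our labels come from the following theorem.

\begin{theorem}[\cite{Bol82a}]\label{thm:distance}
Fix $d\ge3$ and $\eta>0$, and let $d_i(x)$ be the number of vertices at distance $i$ from $x$. Whp the sequences $(d_i(x))_{1\le i\le(1/2+\eta)\ell}$ are distinct for all vertices $x$ of $G\sim\Reg$.
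\end{theorem}

\begin{lemma}\label{lem:labels}
There are patterns $\beta_i$, $1\le i\le0.6\ell$, of order at most $10\ell$ and not depending on $G$, such that whp the vectors $(\beta_i^G(x))_i$ are distinct for all vertices $x$ of $G\sim\Reg$.
\end{lemma}

\begin{proof}
Let $W_i(x,y)$ be the number of paths from $x$ to $y$ whose length is between $1$ and $i$. Define
\[
f(z)=1-\prod_{s=1}^{16}(1-z/s),\qquad\beta_i^G(x)=\sum_yf(W_i(x,y)).
\]
The polynomial $f$ has no constant term. For $1\le s\le16$, the sum $\sum_yW_i(x,y)^s$ counts $s$-tuples of paths from $x$ with a common endpoint. Classifying the tuples by their union and applying (P3) shows that $\beta_i$ is a pattern of order $16i+1\le10\ell$.

By Lemma~\ref{lem:cores} with $t=4$ and $M=\lceil3.6\ell\rceil+4$, whp no connected subgraph of $G$ with at most $3.6\ell$ vertices has excess at least $4$. Assume this. Fix $x\ne y$, and build the union of all $x$--$y$ paths of length at most $0.6\ell$ one path at a time. The first path has excess $-1$, and each later path that brings a new edge raises the excess by at least one. If the excess reached $4$, at most six of the paths would form a forbidden subgraph. So the union has excess at most $3$, and its cycle space has dimension at most $4$. The edge sets of the paths lie in one coset of this space. Hence $W_i(x,y)\le16$ for all $i\le0.6\ell$.

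Since $f(1)=\dots=f(16)=1$, we get $\beta_i^G(x)=d_1(x)+\dots+d_i(x)$. Now apply Theorem~\ref{thm:distance} with $\eta=0.1$.
\end{proof}

\subsection{Boosting from the marked vertices}\label{sec:boost}

We need two kinds of expansion. The first is known.

\begin{theorem}[\cite{Bol88}]\label{thm:expand}
For each fixed $d\ge3$ there is $h>0$ such that whp every set $S$ of at most $n/2$ vertices of $G\sim\Reg$ has at least $h|S|$ edges to its complement. For $d=3$ one can take $h=1/10$.
\end{theorem}

The second is also standard, and we include a proof.

\begin{lemma}[Unique neighbors]\label{lem:unique}
There is $c>0$ such that whp $G\sim\Reg$ has the following property. For every set $U$ of at most $cn$ vertices, at least $|U|/2$ vertices outside $U$ have exactly one neighbor in $U$.
\end{lemma}

\begin{proof}
Take a set of $s\le n/4$ vertices in the pairing model and expose the partners of its half-edges in turn. Each partner lies in the set with conditional probability at most $2s/n$. So the set spans at least $1.1s$ edges with probability at most $2^{ds}(2s/n)^{1.1s}$. For a small enough constant $c_0$,
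\[
\sum_{1\le s\le c_0n}(en/s)^s\,2^{ds}(2s/n)^{1.1s}=o(1).
\]
Thus whp every set of $s\le c_0n$ vertices spans at most $1.1s$ edges.

Put $c=c_0/(d+1)$ and let $u=|U|\le cn$. Suppose that $U$ spans $e_0$ edges and that $n_1$ outside vertices have exactly one neighbor in $U$. Let $U_2$ be the set of outside vertices with at least two neighbors in $U$, and let $e_2$ count the edges between $U$ and $U_2$. Then $du=2e_0+n_1+e_2$ and $|U_2|\le e_2/2$. The bound above, applied to $U\cup U_2$, gives $e_0+e_2\le1.1(u+e_2/2)$. Therefore $2e_0+e_2\le2.2u+0.1du$, and $n_1\ge(0.9d-2.2)u\ge u/2$.
\end{proof}

Call a $d$-regular graph on $n$ vertices \emph{good} if it satisfies the conclusions of Lemmas~\ref{lem:marked}, \ref{lem:labels} and~\ref{lem:unique} and of Theorem~\ref{thm:expand}. Goodness depends only on the isomorphism class.

\begin{lemma}[Boosting]\label{lem:boost}
Let $k\ge(1+4\eps)\kappa$. Any two good graphs $G,G'$ with the same $k$-deck are isomorphic.
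\end{lemma}

\begin{proof}
A generic linear combination $\psi$ of the patterns $\beta_i$ is injective on $V(G)$ and injective on $V(G')$. Its order is $p=\lceil10\ell\rceil$. For $x\in V(G)$, let $\pi(x)$ be the vertex of $G'$ with $\psi^{G'}(\pi(x))=\psi^G(x)$, if there is one. Then $\pi$ is an injective partial map.

Say that $x\in V(G)$ is \emph{located at order $s$} if some pattern $Q_x$ of order $s$ satisfies $Q_x^G=\delta_x$ and $Q_x^{G'}=\delta_{x'}$ for some vertex $x'$ of $G'$.

\begin{claim}\label{clm:rules}
Suppose that $x$ is located at order $s\le k-dp-1$.
\begin{enumerate}
\item We have $x'=\pi(x)$, and $\pi$ maps the neighbors of $x$ bijectively onto those of $\pi(x)$.
\item Every neighbor of $x$ is located at order $s+dp+1$.
\item If all neighbors of $x$ except one are located at order $s$, then the remaining neighbor is located at order $s+1$.
\end{enumerate}
\end{claim}

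\begin{proof}
Applying (P4) to $Q_x\cdot\psi$ gives $\psi^G(x)=\psi^{G'}(x')$. Applying it to $Q_x\cdot\mathsf A(\psi^i)$ gives
\[
\sum_{y\sim x}\psi^G(y)^i=\sum_{y'\sim x'}\psi^{G'}(y')^i\qquad(1\le i\le d).
\]
Both sums have $d$ terms. By Newton's identities, the two neighborhoods carry the same multiset of labels. This proves part 1.

The pattern $\mathsf AQ_x$ is the indicator of the neighborhood of $x$ in $G$, and of the neighborhood of $\pi(x)$ in $G'$. Fix a neighbor $y$ of $x$. Let $q$ be the polynomial of degree $d-1$ that equals $1$ at $\psi^G(y)$ and vanishes at the labels of the other neighbors. Then $(\mathsf AQ_x)\cdot q(\psi)$ equals $\delta_y$ on $G$ and $\delta_{\pi(y)}$ on $G'$. This proves part 2.

For part 3, let $y$ be the remaining neighbor. By part 1, each other neighbor $z$ has $Q_z^{G'}=\delta_{\pi(z)}$. So $\mathsf AQ_x-\sum_{z\sim x,\,z\ne y}Q_z$ equals $\delta_y$ on $G$ and $\delta_{\pi(y)}$ on $G'$.
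\end{proof}

We now locate every vertex, in three steps.

\emph{Step 1: the marked vertices.} Suppose that $x$ is marked by $H$. Then $\emb(H,G')=\emb(H,G)=\aut(H)$, so $H$ has exactly one copy in $G'$ too. By (P3) and property 3, the rooted embedding count of $H$, divided by $\aut(H)$, locates $x$. So at least $n/(\ln n)^8$ vertices are located at order $(1+3\eps)\kappa+\ell$.

\emph{Step 2: most vertices.} Apply part 2 of the claim to all located vertices at once, and repeat. By edge expansion, a round multiplies the number of located vertices by at least $1+h/d$ as long as that number is at most $n/2$. After that, a round multiplies the number of remaining vertices by at most $1-h/d$. So after $O(\log\log n)$ rounds at most $cn$ vertices remain. Each round raises the order by $dp+1=O(\log n)$.

\emph{Step 3: all vertices.} Let $U$ be the set of vertices not located at the current order. At least $|U|/2$ vertices outside $U$ have exactly one neighbor in $U$. So part 3 of the claim locates at least $|U|/(2d)$ members of $U$, and it raises the order only by one. After $O(\log n)$ such rounds, $U$ is empty.

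The final order is at most $(1+3\eps)\kappa+O(\log n\log\log n)\le k-dp-1$, so every use of the claim was valid. By part 1, $\pi$ is defined everywhere and preserves neighborhoods. It is therefore an isomorphism.
\end{proof}

\subsection{Putting it all together}

Lemma~\ref{lem:boost} compares two good graphs. To handle an arbitrary competitor we count isomorphism classes.

\begin{theorem}[\cite{Bol82b}]\label{thm:unlabeled}
For fixed $d\ge3$, the number of isomorphism classes of $d$-regular graphs on $n$ vertices is $(1+o(1))L/n!$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have shown that $G\sim\Reg$ is good whp. So there are at least $(1-o(1))L/n!$ good classes, and by Theorem~\ref{thm:unlabeled} there are only $o(L/n!)$ other $d$-regular classes.

Suppose that a good graph $G$ has the same $k$-deck as a non-isomorphic graph $G'$. The function $(\deg x-d)^2$ is a pattern of order $3$, so (P4) shows that $G'$ is $d$-regular. By Lemma~\ref{lem:boost}, $G'$ is not good. By the same lemma, different good classes have different decks, so they cannot have a competitor in common. Hence only $o(L/n!)$ good classes have a competitor. These classes contain $o(L)$ labeled graphs in total.
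\end{proof}

\section{Test subgraphs}\label{sec:test}

This section proves Theorem~\ref{thm:flock}. Put
\[
j=\Big\lceil\frac{(1+3\eps)\ln n}{4\ln\ln n}\Big\rceil,\qquad m=\lfloor(j-\eps)\ell\rfloor.
\]
We will often use that $e^{O(j)}$ and $m^{O(1)}$ are both $n^{o(1)}$.

\subsection{Subdivided cubic expanders}

\begin{definition}
A \emph{test graph} is a graph $H$ with $m$ edges obtained as follows. Take a cubic graph $K$ on $2j$ vertices, the \emph{kernel}, and replace each edge $f$ by a path of length $\ell_f$, its \emph{segment}. We require:
\begin{itemize}
\item[(T1)] $K$ has girth at least $360$, and every set $S$ of at most $j$ vertices of $K$ has at least $|S|/10$ edges to its complement.
\item[(T2)] $|\ell_f/\ell-1/3|\le1/400$ for every $f$.
\item[(T3)] At one kernel vertex, the \emph{root}, the three segments are strictly longer than all other segments.
\end{itemize}
Let $\cH$ contain one test graph from each isomorphism class.
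\end{definition}

A test graph has $m-j\le(1+3\eps)\kappa+\ell$ vertices. Condition (T3) singles out the root, which gives property 3. For a connected subgraph $J$ of a test graph, define
\[
\rho(J)=e(J)/\ell-\ex(J).
\]
Such a graph has $|\ex(J)|\le j$ and at most $2j$ vertices of degree three. So \eqref{eq:mu2} gives, uniformly,
\begin{equation}\label{eq:rho}
\mu(J)=n^{\rho(J)+o(1)}.
\end{equation}
This also holds when $J$ is a single vertex. All test graphs have the same degree sequence, and $\rho(H)=m/\ell-j=-\eps+o(1)$. This gives property 1. The next lemma is property 2.

\begin{lemma}\label{lem:size}
$|\cH|\ge n^{1+3\eps-o(1)}$.
\end{lemma}

\begin{proof}
There are $j^{3j}e^{O(j)}$ cubic graphs on $[2j]$. A proportion bounded away from zero have girth at least $360$ \cite{Bol80}, and all but an $o(1)$ proportion satisfy the expansion condition, by Theorem~\ref{thm:expand}. So $j^{3j}e^{O(j)}$ of them satisfy (T1).

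Fix one of these, and put $a=\lfloor\ell/3\rfloor$ and $\gamma=1/\ln\ln n$. Give the three edges at vertex $1$ length $a+\lfloor\ell/500\rfloor$. Set aside $\lceil\gamma j\rceil$ other edges, and give each remaining edge an arbitrary integer length in $[a,a+\gamma^2\ell]$. If the edges set aside had length $a$, the total length would differ from $m$ by $O(\gamma^2j\ell+\ell)$. Correct this difference by spreading it as evenly as possible over those edges. Each of them changes by $o(\ell)$, so (T2) and (T3) hold.

This produces at least $(\gamma^2\ell)^{3j-3-\lceil\gamma j\rceil}=(\ln n)^{(3-o(1))j}$ length assignments for each kernel. An isomorphism class arises at most $(2j)!$ times. Since $\ln j\sim\ln\ln n$,
\[
|\cH|\ge\frac{j^{3j}e^{O(j)}(\ln n)^{(3-o(1))j}}{(2j)!}=(\ln n)^{(4-o(1))j}\ge n^{1+3\eps-o(1)}.\qedhere
\]
\end{proof}

\subsection{Quantitative balance}

Let $J$ be a connected subgraph of a test graph $H$, and suppose that $J$ contains a kernel vertex. Let $J^\circ$ consist of the kernel vertices of $J$ and the segments that lie entirely in $J$. Then $J^\circ$ is connected. The graph $J$ is obtained from it by attaching pendant paths, at most one at each of the $6j$ ends of segments. If $s(J)$ is their total length, then
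\begin{equation}\label{eq:stub}
\rho(J)=\rho(J^\circ)+s(J)/\ell.
\end{equation}
If $J$ contains no kernel vertex, it is a path inside a segment, and we put $s(J)=0$. Call a connected subgraph \emph{large} if it contains all but fewer than $360$ of the segments, and \emph{small} otherwise.

\begin{lemma}\label{lem:balance}
Let $J\ne H$ be a connected subgraph containing a kernel vertex. Then $\rho(J^\circ)\ge\rho(H)+1/4$. If moreover $J$ is small and contains a cycle, then $\rho(J^\circ)\ge2$.
\end{lemma}

\begin{proof}
Let $K'$ be the subgraph of the kernel corresponding to $J^\circ$. Suppose that it has vertex set $S$ and $r$ edges, so that it misses $q=3j-r$ edges. Put $\partial=3|S|-2r$. If $q_1$ of the missing edges lie inside $S$ and $q_2$ join $S$ to its complement, then $\partial=2q_1+q_2$. The kernel is connected and $K'\ne K$, so $\partial\ge1$.

We claim that $\min(r,q)\le30\partial$. If $|S|\le j$, then (T1) gives $r\le\frac32|S|\le15q_2$. Otherwise, (T1) applied to the complement gives $q\le q_1+3(2j-|S|)\le q_1+30q_2$.

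Next, the definition of $\rho$ gives
\[
\rho(J^\circ)=\frac\partial3+\sum_{f\in E(K')}\Big(\frac{\ell_f}\ell-\frac13\Big).
\]
By (T2) the sum is at least $-r/400$. The same sum over all of $E(K)$ equals $\rho(H)$, so it is also at least $\rho(H)-q/400$. Since $\rho(H)<0$, we obtain
\[
\rho(J^\circ)\ge\rho(H)+\frac\partial3-\frac{\min(r,q)}{400}\ge\rho(H)+\frac\partial4.
\]
This proves the first assertion. If $J$ is small and contains a cycle, then $q\ge360$ by definition and $r\ge360$ by the girth condition. Hence $\partial\ge12$ and $\rho(J^\circ)\ge3+\rho(H)\ge2$.
\end{proof}

\subsection{Bounds on the weights of overlaps}

For $H,H'\in\cH$, let $\sigma(H,H')$ be the total weight of the overlaps in which $J$ is nonempty, connected and small. Let $\tau(H,H')$ be the total weight of those in which $J$ is connected and large. Let $\tau^*(H)$ be the part of $\tau(H,H)$ that comes from $J\ne H$.

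\begin{lemma}\label{lem:overlap}
Uniformly over $H,H'\in\cH$,
\[
\sigma(H,H')\le\frac{(\ln n)^7}n,\qquad\sum_{H''\in\cH}\tau(H,H'')\le\frac{n^{o(1)}}{\mu_0},\qquad\tau^*(H)\le\frac{n^{-1/4+o(1)}}{\mu_0}.
\]
\end{lemma}

\begin{proof}
We begin with two counting estimates. First, a connected graph $J$ has at most $m\,6^{2j+1}=n^{o(1)}$ embeddings into $H'$. To see this, choose the image of one vertex and extend along a spanning tree of $J$. There is a choice to make only at the first vertex and at vertices whose image has degree three, and each such choice has at most six options.

Second, there are at most $2^{5j}$ possibilities for $J^\circ$, and at most $m^2$ paths inside segments. Summing a geometric series for each pendant path gives
\[
\sum_{J\subseteq H\text{ connected}}b^{-s(J)/2}\le m^2+2^{5j}(1-b^{-1/2})^{-6j}=n^{o(1)}.
\]
Put $\tilde\rho(J)=\rho(J)-s(J)/(2\ell)$. By \eqref{eq:rho} and the two estimates, the overlaps with $J$ in any class $\mathcal C$ of connected subgraphs have total weight at most
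\begin{equation}\label{eq:class}
n^{o(1)}\max_{J\in\mathcal C}n^{-\tilde\rho(J)}.
\end{equation}
By \eqref{eq:stub}, $\tilde\rho(J)\ge\rho(J^\circ)$ whenever $J$ contains a kernel vertex.

\emph{Small subgraphs.} If $J$ contains a cycle, then $\tilde\rho(J)\ge2$ by Lemma~\ref{lem:balance}. If $J$ is a tree with at least $\ell/4$ edges, then $\tilde\rho(J)\ge1+e(J)/(2\ell)\ge9/8$. By \eqref{eq:class}, these two classes have total weight at most $n^{-9/8+o(1)}$.

Now let $J$ be a tree with fewer than $\ell/4$ edges. By (T2), it contains at most one kernel vertex, and so does its image in $H'$. Such a tree is specified by a center and at most three path lengths. So there are at most $m\ell^3$ of them, and each has at most $36m$ embeddings. By \eqref{eq:mu}, adding a pendant edge at a vertex of degree $i\le2$ multiplies $\mu$ by $d-i\ge1$. Hence $\mu(J)\ge n$, and this class has weight at most $36m^2\ell^3/n$. Since $m=o(\log^2n)$, the bound on $\sigma$ follows.

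\emph{Large subgraphs.} By Lemma~\ref{lem:balance}, $\tilde\rho(J)\ge\rho(H)+1/4$ unless $J=H$, in which case $\tilde\rho(J)=\rho(H)$. So \eqref{eq:class} gives the bound on $\tau^*$, and also $\tau(H,H'')\le n^{o(1)}/\mu_0$ for each $H''$.

It remains to show that, given $H$, only $n^{o(1)}$ graphs $H''\in\cH$ have $\tau(H,H'')>0$. Any such $H''$ contains a copy of $J^\circ$ for some large $J\subseteq H$, and there are $n^{o(1)}$ choices of $J^\circ$. The graph $J^\circ$ has at least $2j-720$ vertices of degree three and at most $720$ leaves. Call a vertex of $H''$ \emph{special} if it is a leaf of the copy, or if it has degree three in $H''$ but not in the copy. There are at most $1440$ special vertices. The edges of $H''$ outside the copy split into $O(1)$ paths that end at special vertices and have their interior vertices outside the copy. Specifying their ends and lengths determines $H''$, and this can be done in $m^{O(1)}$ ways.
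\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flock}]
Only properties 4 and 5 remain. An overlap is determined by its restrictions to the components of $J$, and its weight is the product of their weights. At most one component is large, because any two large subgraphs share a segment. So all overlaps of $(H,H')$, including the empty one, have total weight at most $(1+\tau)e^\sigma$. In particular $w(H,H')\le2\sigma+2\tau$. By Lemma~\ref{lem:overlap},
\[
\sum_{H'\in\cH}w(H,H')\le\frac{2|\cH|(\ln n)^7}n+n^{\eps+o(1)}.
\]
Since $|\cH|/n\ge n^{3\eps-o(1)}$, this gives property 4. In the same way, the overlaps of $(H,H)$ with $J\ne H$ have total weight at most
\[
(1+\tau^*)e^\sigma\le2+n^{-1/4+o(1)}/\mu_0=o(1/\mu_0).
\]
This is property 5.
\end{proof}

\section*{Discussion and open problems}

We have determined the card size needed for random regular graphs of every fixed degree $d\ge3$. The threshold is the point at which the number of cores that can appear reaches the number of vertices. Several questions remain.

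First, our proof does not cover growing degrees. For $d=n^{o(1)}$, the same count of kernels and path lengths suggests a threshold near $\ell\ln n/(3\ln\ell+\ln\ln n)$. We have not proved this. One obstacle is that reading the labels of $d$ neighbors costs $O(d\log n)$ vertices in our argument.

Second, we use the multiplicities of the cards. Theorem~\ref{thm:lower} still applies if only the set of cards is given, but we do not know whether the threshold stays the same.

Finally, Theorem~\ref{thm:upper} is a uniqueness statement, and its last step is a counting argument. It would be interesting to find an explicit algorithm that rebuilds the graph from the counts and certifies that no other graph has the same deck.

\begin{thebibliography}{MWXY23}
\small

\bibitem[AIM08]{AIM08} AIM Minimum Rank -- Special Graphs Work Group, \emph{Zero forcing sets and the minimum rank of graphs}, Linear Algebra Appl. 428 (2008), 1628--1648.

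\bibitem[BCL+19]{BCLSS19} B.~Barak, C.-N.~Chou, Z.~Lei, T.~Schramm and Y.~Sheng, \emph{(Nearly) efficient algorithms for the graph matching problem on correlated random graphs}, NeurIPS 2019. arXiv:1805.02349.

\bibitem[Bol80]{Bol80} B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. 1 (1980), 311--316.

\bibitem[Bol82a]{Bol82a} B.~Bollob\'as, \emph{Distinguishing vertices of random graphs}, Ann. Discrete Math. 13 (1982), 33--49.

\bibitem[Bol82b]{Bol82b} B.~Bollob\'as, \emph{The asymptotic number of unlabelled regular graphs}, J. London Math. Soc. (2) 26 (1982), 201--206.

\bibitem[Bol88]{Bol88} B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. 9 (1988), 241--244.

\bibitem[Bol90]{Bol90} B.~Bollob\'as, \emph{Almost every graph has reconstruction number three}, J. Graph Theory 14 (1990), 1--4.

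\bibitem[Che26]{Che26} Y.~Chen, \emph{The second reconstruction transition for random graphs from 2-neighborhoods}, arXiv:2611.07890.

\bibitem[Far18]{Far18} A.~Farhadian, \emph{Almost every $n$-vertex graph is determined by its $3\log_2n$-vertex subgraphs}, arXiv:1805.05387.

\bibitem[GJST21]{GJST} C.~Groenland, T.~Johnston, A.~Scott and J.~Tan, \emph{Reconstruction from smaller cards}, arXiv:2103.13359.

\bibitem[Kel57]{Kel57} P.~J.~Kelly, \emph{A congruence theorem for trees}, Pacific J. Math. 7 (1957), 961--968.

\bibitem[KNWZ21]{KNWZ21} A.~V.~Kostochka, M.~Nahvi, D.~B.~West and D.~Zirlin, \emph{3-regular graphs are 2-reconstructible}, European J. Combin. 91 (2021), 103216.

\bibitem[Lov12]{Lov12} L.~Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem[MR19]{MR19} E.~Mossel and N.~Ross, \emph{Shotgun assembly of labeled graphs}, IEEE Trans. Network Sci. Eng. 6 (2019), 145--157.

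\bibitem[MS15]{MS15} E.~Mossel and N.~Sun, \emph{Shotgun assembly of random regular graphs}, arXiv:1512.08473.

\bibitem[M\"ul76]{Mul76} V.~M\"uller, \emph{Probabilistic reconstruction from subgraphs}, Comment. Math. Univ. Carolinae 17 (1976), 709--719.

\bibitem[MWXY23]{MWXY23} C.~Mao, Y.~Wu, J.~Xu and S.~H.~Yu, \emph{Random graph matching at Otter's threshold via counting chandeliers}, STOC 2023.

\bibitem[NSX26]{NSX26} X.~Niu, T.~Schramm and J.~Xu, \emph{High-dimensional Procrustes matching via tree counts}, arXiv:2607.08538.

\bibitem[N\'yd92]{Nyd92} V.~N\'ydl, \emph{Finite undirected graphs which are not reconstructible from their large cardinality subgraphs}, Discrete Math. 108 (1992), 373--377.

\bibitem[SS96]{SS96} M.~Sipser and D.~A.~Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory 42 (1996), 1710--1722.

\bibitem[SW19]{SW19} H.~Spinoza and D.~B.~West, \emph{Reconstruction from the deck of $k$-vertex induced subgraphs}, J. Graph Theory 90 (2019), 497--522. See also arXiv:1609.00284.

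\bibitem[Ula60]{Ula60} S.~M.~Ulam, \emph{A Collection of Mathematical Problems}, Interscience, 1960.

\end{thebibliography}

\end{document}
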